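\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}

\title[Interior $W^{2,p}$ estimate for complex Monge--Amp\`ere]{A short proof of the interior $W^{2,p}$ estimate for small perturbations to the complex Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Xu proved that a continuous plurisubharmonic function belongs to $W^{2,p}$ in the interior if it is uniformly close to a $C^3$ strictly plurisubharmonic function and its Monge--Amp\`ere density is close to $1$. We give a short proof of their theorem, with the same dependence of the constants. The a priori estimate needs only the area formula, Vitali's lemma for Euclidean balls and basic facts about harmonic functions. It uses neither sections nor Savin's small perturbation theorem.
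\end{abstract}

\maketitle

\section{Introduction}

The real Monge--Amp\`ere equation prescribes $\det u_{ij}$ for a convex function, and the complex one prescribes $\det u_{i\bar j}$ for a plurisubharmonic function. For smooth data, the Dirichlet problems were solved by Caffarelli--Nirenberg--Spruck \cite{CNS} and Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS}, and the equation on a compact K\"ahler manifold by Yau \cite{Yau}.

Interior regularity is more delicate. Both equations have singular solutions with constant right hand side \cite{P,He}, so an interior bound for second derivatives requires a further hypothesis. In the real case a boundary condition suffices, even for a discontinuous right hand side.

\begin{thm}[Caffarelli \cite{Ca}]
For each $1<p<\infty$ there is $\eps=\eps(n,p)>0$ with the following property. If $\Omega\subset\mathbb{R}^n$ is convex, $B_1\subset\Omega\subset B_n$, and $u$ is a convex Alexandrov solution of $|\det u_{ij}-1|\le\eps$ vanishing on $\partial\Omega$, then $\|u\|_{W^{2,p}(B_{1/2})}\le C(n,p)$.
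\end{thm}

Cheng and Xu \cite{CX} found two complex counterparts, and our purpose is to give a simpler proof of both. We write $MA(u)$ for the Bedford--Taylor operator \cite{BT}, normalized to equal $\det u_{i\bar j}$ on $C^2$ functions. The first result concerns domains close to a ball.

\begin{thm}\label{t:ball}
There is $\gamma_0=\gamma_0(n)>0$, and for each $1<p<\infty$ there is $\eps=\eps(n,p)>0$, with the following property. Suppose that $B_{1-\gamma_0}\subset\Omega\subset B_{1+\gamma_0}\subset\mathbb{C}^n$, and that $u\in PSH(\Omega)\cap C(\bar\Omega)$ vanishes on $\partial\Omega$ and satisfies $1-\eps\le MA(u)\le1+\eps$. Then
\[
\|u\|_{W^{2,p}(B_{1/2})}+\Big\|\sum_i\frac1{u_{i\bar i}}\Big\|_{L^p(B_{1/2})}\le C(n,p).
\]
\end{thm}

The second is the main theorem of \cite{CX}. We state it on $B_{3/4}$ instead of $B_{1/2}$, and with a bound.

\begin{thm}\label{t:main}
Let $C_0\ge1$, and let $w_0\in C^3(B_1)$ satisfy
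\[
C_0^{-1}I\le (w_0)_{i\bar j}\le C_0I,\qquad |D^3w_0|\le C_0\qquad\text{in }B_1\subset\mathbb{C}^n .
\]
There is $\delta_0=\delta_0(n,C_0)>0$, and for each $1<p<\infty$ there is $\eps=\eps(n,p)>0$, with the following property. If $u\in PSH(B_1)\cap C(B_1)$ satisfies $|u-w_0|\le\delta_0$ and $1-\eps\le MA(u)\le1+\eps$ in $B_1$, then $u\in W^{2,p}(B_{3/4})$ and
\[
\|u-w_0\|_{W^{2,p}(B_{3/4})}+\Big\|\sum_i\frac1{u_{i\bar i}}\Big\|_{L^p(B_{3/4})}\le C(n,p,C_0).
\]
\end{thm}

Note that $\delta_0$ is independent of $p$, and $\eps$ is independent of $C_0$. The bound is stated for $u-w_0$ because the hypotheses allow one to add any pluriharmonic quadratic polynomial to both functions. Applications to K\"ahler manifolds, Schauder estimates and a Liouville theorem are given in \cite{CX}.

Several interior second derivative estimates have appeared since. Chen--Hu--Sheng \cite{CHS} proved a Pogorelov estimate for constant density under a condition that includes real convexity. Hu--Sheng \cite{HS} proved a $C^2$ estimate under a quadratic lower bound. Deng--Hu--Huang--Liu--Sheng--Zhang \cite{DHHLSZ} treated solutions in $C^{1,\alpha}$ with $\alpha>1-2/n$. All of these require some regularity of the density. For a density that is only bounded and measurable, as above, the proof in \cite{CX} is the only earlier one we know.

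That proof follows Caffarelli's. Since $u$ has no supporting planes, sections are built at every point and every height by solving a sequence of Dirichlet problems, with Savin's theorem \cite{Savin} applied at each step. These sections can become arbitrarily eccentric. One must then prove an engulfing property for them, together with covering and differentiation theorems.

We avoid all of this by making just one change of scale. Suppose that $|u-|z|^2|\le\delta$. We find a closed set $G$ of almost full measure such that, at each $y\in G$, the function $u$ is approximated \emph{at all small scales} by a single quadratic polynomial close to $|z|^2$, with relative error much less than $\delta$. On $G$ the Hessian is bounded. If $x\notin G$, we use the polynomial of the nearest point of $G$ on the ball of radius $\operatorname{dist}(x,G)$ about $x$. After a complex linear change of bounded distortion, $u$ satisfies the original hypothesis on this ball, with $\delta/2$ in place of $\delta$. These balls lie in the complement of $G$, which is small. So the supremum $m_\delta(t)$ of $|\{|D^2u|>t\}|$ over all such solutions satisfies
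\begin{equation}\label{e:intro}
m_\delta(25t)\le\delta^{1/21}\,m_{\delta/2}(t)\qquad(t\ge1),
\end{equation}
provided $\delta$ is small and $\eps\le\delta^2$. The theorems follow by iterating this numerical inequality. No eccentric set ever has to be covered.

The tools have well known sources. Contact sets of almost full measure come from \cite[Lemma 6]{Ca} and are also used in \cite{CX}. We obtain them by sliding paraboloids, as in Cabr\'e \cite{Cabre} and Savin \cite{Savin}. Inf-convolution of supersolutions is standard in viscosity theory \cite{JLS}. The approximation of flat solutions by harmonic functions goes back to De Giorgi, and versions based on the maximum principle appear in \cite{CC,Savin,Salib}. Our Proposition \ref{p:harm} is of this kind, but needs no Harnack inequality or compactness. A recursion for the supremum of a distribution function over a scale invariant class is the device of John and Nirenberg \cite{JN}. What we add is the way these are combined to yield \eqref{e:intro}.

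Section 2 contains notation and preliminary facts. Section 3 reduces both theorems to a bound for $m_\delta$. Section 4 proves a lemma on contact sets, which Section 5 uses to construct $G$. Section 6 proves \eqref{e:intro} and completes the argument.

\section{Preliminaries}

We identify $\mathbb{C}^n$ with $\mathbb{R}^{2n}$ and write $|E|$ for Lebesgue measure. The real Hessian is $D^2u$, the norms $|D^2u|$ and $|D^3u|$ are operator norms, and $\Delta u=4\sum_iu_{i\bar i}$. Observe that $D^2\phi\ge-KI$ implies $\phi_{i\bar j}\ge-\frac K2I$. Unless other dependence is indicated, $C$ denotes a constant depending only on $n$.

Fix $0<\eps<1$. For $\delta>0$, let $\cK_\delta$ be the class of plurisubharmonic $u\in C^2(\bar B_1)$ such that
\[
|\det u_{i\bar j}-1|\le\eps\quad\text{and}\quad |u-|z|^2|\le\delta\qquad\text{in }\bar B_1,
\]
and put
\[
m_\delta(t)=\sup_{u\in\cK_\delta}\big|\{z\in B_{1/4}:|D^2u(z)|>t\}\big| .
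\]
This is at most $|B_{1/4}|$. It is nondecreasing in $\delta$ and nonincreasing in $t$.

The first lemma says that $u-|z|^2$ almost solves Laplace's equation.

\begin{lem}\label{l:lin}
Let $u\in\cK_\delta$ and $\phi=u-|z|^2$. Then $\Delta\phi\ge-4n\eps$ everywhere. If $0\le K\le1$, then $\Delta\phi\le C(K^2+\eps)$ at every point where $D^2\phi\ge-KI$.
\end{lem}

\begin{proof}
Let $\lambda_i\ge0$ be the eigenvalues of $u_{i\bar j}$, so that $\Delta\phi=4(\sum\lambda_i-n)$. The arithmetic-geometric mean inequality gives $\sum\lambda_i\ge n(1-\eps)^{1/n}\ge n(1-\eps)$. If $D^2\phi\ge-KI$, then $\lambda_i\ge b:=1-K/2\ge1/2$, and
\[
1+\eps\ge\prod_i\big(b+(\lambda_i-b)\big)\ge b^n+b^{n-1}\sum_i(\lambda_i-b).
\]
Hence $\sum\lambda_i-n\le\eps b^{1-n}+\big(b^{1-n}+(n-1)b-n\big)$. The last bracket vanishes to second order at $b=1$, so it is at most $CK^2$.
\end{proof}

To pass from smooth to weak solutions we use the following classical results, as is done in \cite{CX}. They play no part in the a priori estimate.

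\begin{lem}\label{l:cited}
Let $B\subset\mathbb{C}^n$ be a ball.
\begin{enumerate}
\item (\cite{CKNS}) If $f\in C^\infty(\bar B)$ is positive and $\varphi\in C^\infty(\partial B)$, there is a plurisubharmonic $v\in C^\infty(\bar B)$ with $\det v_{i\bar j}=f$ in $B$ and $v=\varphi$ on $\partial B$.
\item (\cite{CP}, see also \cite{DK}) If $u,v\in PSH(B)\cap C(\bar B)$ have densities $MA(u)=f$ and $MA(v)=g$ in $L^2(B)$, then
\[
\sup_B|u-v|\le\sup_{\partial B}|u-v|+C(n,B)\|f-g\|_{L^2(B)}^{1/n}.
\]
\end{enumerate}
\end{lem}

\section{Reduction of Theorems \ref{t:ball} and \ref{t:main} to a model estimate}

Sections 4--6 will prove the following estimate.

\begin{thm}\label{t:model}
There is $\delta_*\in(0,\frac12)$, depending only on $n$, such that if $1<q<\infty$ and $\eps\le\min\{\delta_*^2,\,25^{-42(q+1)}\}$, then
\[
m_{\delta_*}(t)\le C(n,q)\,t^{-q-1}\qquad\text{for all }t\ge1 .
\]
\end{thm}

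The next lemma transfers a bound for $m_\delta$ to any ball on which a solution is close to a quadratic polynomial. It is used both here and in Section 6.

\begin{lem}\label{l:scale}
Let $u\in C^2(\bar B_\rho(x))$ be plurisubharmonic with $|\det u_{i\bar j}-1|\le\eps$. Let $Q$ be a real quadratic polynomial, and let $\Lambda\ge1$ and $\sigma>0$ satisfy
\[
\Lambda^{-1}I\le Q_{i\bar j}\le\Lambda I,\qquad |u-Q|\le\sigma\rho^2\ \text{ in }\bar B_\rho(x),\qquad 4\Lambda^2\sigma+\eps\le\delta .
\]
Then for every $t>0$,
\[
\big|\{z\in B_{\rho/(4\Lambda^2)}(x):|D^2(u-Q)(z)|>\Lambda^2(t+2\Lambda)\}\big|\le\rho^{2n}m_\delta(t).
\]
\end{lem}

\begin{proof}
Let $a=(\det Q_{i\bar j})^{1/n}\in[\Lambda^{-1},\Lambda]$. Diagonalizing $Q_{i\bar j}$, we find a $\mathbb{C}$-linear map $T$ with
\[
|\det T|=1,\qquad\|T\|,\|T^{-1}\|\le\Lambda,\qquad \sum_{i,j}Q_{i\bar j}(T\zeta)_i\overline{(T\zeta)_j}=a|\zeta|^2 .
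\]
Put $r=\rho/\Lambda$ and
\[
v(\zeta)=a|\zeta|^2+r^{-2}(u-Q)(x+rT\zeta),\qquad\zeta\in\bar B_1 .
\]
This differs from $r^{-2}u(x+rT\zeta)$ by a pluriharmonic function. So $v$ is plurisubharmonic and $|\det v_{i\bar j}-1|\le\eps$. Also $|v-a|\zeta|^2|\le s:=\Lambda^2\sigma$.

Comparing the values at $0$ and on $\partial B_1$, we see that $v-(a+3s)|\zeta|^2$ has an interior maximum and $v-(a-3s)|\zeta|^2$ has an interior minimum. At these points the determinant bounds give
\[
a+3s\ge(1-\eps)^{1/n}\ge1-\eps,\qquad a-3s\le(1+\eps)^{1/n}\le1+\eps .
\]
Thus $|v-|\zeta|^2|\le4s+\eps\le\delta$, and $v\in\cK_\delta$.

Finally, $|D^2(u-Q)(x+rT\zeta)|\le\Lambda^2(|D^2v(\zeta)|+2\Lambda)$. The map $\zeta\mapsto x+rT\zeta$ multiplies volumes by $r^{2n}\le\rho^{2n}$, and the image of $B_{1/4}$ contains $B_{\rho/(4\Lambda^2)}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Theorem \ref{t:model}]
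Set
\[
q=np,\qquad\eps=\min\{\delta_*^2,\,25^{-42(q+1)}\},\qquad\rho=\frac{\delta_*}{24C_0^3},\qquad\delta_0=C_0\rho^3 .
\]
Mollify the density of $MA(u)$ and the values of $u$ on $\partial B_{0.9}$, and solve the resulting Dirichlet problems. By Lemma \ref{l:cited} we obtain plurisubharmonic $u_k\in C^\infty(\bar B_{0.9})$ with $|\det(u_k)_{i\bar j}-1|\le\eps$ and $u_k\to u$ uniformly. We may assume $|u_k-w_0|\le2\delta_0$.

Let $x\in\bar B_{3/4}$, and let $Q$ be the second order Taylor polynomial of $w_0$ at $x$. In $\bar B_\rho(x)\subset B_{0.9}$ we have
\[
|u_k-Q|\le3C_0\rho^3,\qquad|D^2(w_0-Q)|\le C_0\rho.
\]
Lemma \ref{l:scale} applies with $\Lambda=C_0$, $\sigma=3C_0\rho$ and $\delta=\delta_*$, since $4\Lambda^2\sigma=\delta_*/2$ and $\eps\le\delta_*/2$. Together with Theorem \ref{t:model}, it bounds $D^2(u_k-w_0)$ in $L^q(B_{\rho/(4C_0^2)}(x))$. Covering $\bar B_{3/4}$ by such balls and using $|u_k-w_0|\le2\delta_0$, we get
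\[
\|u_k-w_0\|_{W^{2,q}(B_{3/4})}\le C(n,p,C_0).
\]
Hence $u_k\to u$ weakly in $W^{2,q}(B_{3/4})$, and $u-w_0$ obeys the same bound.

The Hermitian matrices $A\ge0$ with $\det A\ge1-\eps$ form a closed convex set, because $\det^{1/n}$ is concave. By weak convergence, $(u_{i\bar j})$ lies in this set almost everywhere. Its extreme eigenvalues therefore satisfy
\[
\frac1{u_{i\bar i}}\le\frac1{\lambda_{\min}}\le\frac{\lambda_{\max}^{n-1}}{1-\eps}\le2\big(C_0+|D^2(u-w_0)|\big)^{n-1}.
\]
The right hand side is bounded in $L^p(B_{3/4})$, since $q=np$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ball}]
The comparison principle \cite{BT} gives
\[
(1+\eps)\big(|z|^2-(1+\gamma_0)^2\big)\le u\le(1-\eps)\big(|z|^2-(1-\gamma_0)^2\big),
\]
so $|u-(|z|^2-1)|\le C(\gamma_0+\eps)$. If $\gamma_0\le1/4$ and $\gamma_0,\eps$ are small, Theorem \ref{t:main} applies to $\frac{16}9u(\frac34z)$, with $w_0=|z|^2-\frac{16}9$ and $C_0=1$. This gives the estimate for $u$ on $B_{9/16}\supset B_{1/2}$.
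\end{proof}

\section{A measure theoretic lemma}

Let $g\in C^2(\bar B_R)$ and $K>0$. The \emph{contact set} $G_K(g)$ is the compact set of $y\in\bar B_R$ such that
\[
g(z)\ge g(y)+\nabla g(y)\cdot(z-y)-\tfrac K2|z-y|^2\qquad\text{for all }z\in\bar B_R .
\]
At its interior points, meaning those in $B_R$, we have $D^2g\ge-KI$. The \emph{inf-convolution} of $g$ is
\[
g_K(x)=\min_{z\in\bar B_R}\Big(g(z)+\tfrac K2|z-x|^2\Big).
\]
It is continuous, and $g_K\le g$ in $\bar B_R$.

\begin{lem}\label{l:contact}
Let $R\le1$ and $0<\theta<R/2$. Suppose that $|g|\le\theta^2K$, and that $\Delta g\le\theta K$ at every point of $B_R$ where $D^2g\ge-KI$. Then:
\begin{enumerate}
\item for $x\in B_{R-2\theta}$, the minimum defining $g_K(x)$ is attained in $G_K(g)\cap B_R$;
\item $|B_R\setminus G_K(g)|\le C\theta$;
\item $\int_{B_{R-2\theta}}(g-g_K)\le C\theta^3K$.
\end{enumerate}
\end{lem}

\begin{proof}
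Write $G=G_K(g)\cap B_R$ and $\Psi(y)=y+\nabla g(y)/K$. Let $x\in B_{R-2\theta}$, and let $y$ attain the minimum. Then
\[
\tfrac K2|y-x|^2\le g(x)-g(y)\le2\theta^2K,
\]
so $|y-x|\le2\theta$ and $y\in B_R$. The first order condition at $y$ is $x=\Psi(y)$, and minimality then says exactly that $y\in G$. This proves (1).

On $G$, the symmetric matrix $D\Psi=I+D^2g/K$ is nonnegative and has trace at most $2n+\theta$. Hence $0\le\det D\Psi\le(1+\frac\theta{2n})^{2n}\le e^\theta$ there. For continuous $\eta\ge0$, the area formula \cite{EG} gives
\begin{equation}\label{e:area}
\int_{B_{R-2\theta}}\ \sum_{y\in G,\ \Psi(y)=x}\eta(y)\,dx\le\int_G\eta\det D\Psi\le e^\theta\int_G\eta .
\end{equation}
Taking $\eta=1$ yields $|B_{R-2\theta}|\le e^\theta|G|$, which implies (2).

Now take $\eta=\theta^2K-g$, so that $0\le\eta\le2\theta^2K$. If $y$ is a minimizer for $x$, then $g_K(x)\ge g(y)$. So the sum in \eqref{e:area} is at least $\theta^2K-g_K(x)$. Subtracting $\int_{B_{R-2\theta}}\eta$ from both sides, we obtain
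\[
\int_{B_{R-2\theta}}(g-g_K)\le(e^\theta-1)\int_{B_R}\eta+\int_{B_R\setminus B_{R-2\theta}}\eta\le C\theta^3K.\qedhere
\]
\end{proof}

\section{Construction of the good set}

From now on we assume
\begin{equation}\label{e:standing}
\sqrt\eps\le\delta\le\delta_*,
\end{equation}
where $\delta_*\in(0,\frac12)$ will be decreased finitely many times, depending only on $n$. The constants $C$ do not depend on $\delta_*$. In this section we fix $u\in\cK_\delta$ and write $\phi=u-|z|^2$.

\subsection{Approximation by a harmonic function}

\begin{prop}\label{p:harm}
Let $h$ be harmonic in $B_{3/4}$ with $h=\phi$ on $\partial B_{3/4}$. Then $|\phi-h|\le C\delta^{6/5}$ in $B_{3/4}$.
\end{prop}

\begin{proof}
Take $R=1$, $K=\delta^{3/5}$ and $\theta=\delta^{1/5}\le1/16$. Then $|\phi|\le\delta=\theta^2K$. By Lemma \ref{l:lin},
\begin{equation}\label{e:super}
\Delta\phi\le C\delta^{6/5}\qquad\text{wherever }D^2\phi\ge-KI .
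\end{equation}
Since $C\delta^{6/5}\le\delta^{4/5}=\theta K$ for small $\delta_*$, Lemma \ref{l:contact} applies and gives
\begin{equation}\label{e:L1}
\int_{B_{7/8}}(\phi-\phi_K)\le C\delta^{6/5}.
\end{equation}

Let $x\in B_{7/8}$, and let $y\in G_K(\phi)\cap B_1$ be a minimizer for $x$. For small $\xi$,
\[
\phi_K(x+\xi)\le\phi(y+\xi)+\tfrac K2|y-x|^2,
\]
with equality at $\xi=0$. Moreover, \eqref{e:super} applies at $y$. Put $\tau=C_1\delta^{6/5}$, with $C_1=C_1(n)$ large, and
\[
\phi^-=\phi_K-\tau|z|^2,\qquad\phi^+=\phi+\tau|z|^2 .
\]
At each point of $B_{7/8}$, the function $\phi^-$ is then touched from above by a $C^2$ function whose Laplacian is negative at that point. So $\phi^-$ minus a harmonic function never has an interior local minimum, and $\phi^-$ is superharmonic in $B_{7/8}$. By Lemma \ref{l:lin}, $\phi^+$ is subharmonic. Clearly $\phi^-\le\phi\le\phi^+$.

The difference $\phi^+-\phi^-$ is nonnegative and subharmonic in $B_{7/8}$. By \eqref{e:L1} and the mean value inequality, it is at most $C\delta^{6/5}$ in $\bar B_{3/4}$. Consequently
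\[
\phi^+-C\delta^{6/5}\le h\le\phi^-+C\delta^{6/5}
\]
on $\partial B_{3/4}$, and hence in $B_{3/4}$ by the maximum principle. Since $\phi^-\le\phi\le\phi^+$, the claim follows.
\end{proof}

\subsection{Approximation by polynomials on the good set}

\begin{prop}\label{p:good}
There is a compact set $G\subset\bar B_{1/2}$ with $|B_{1/2}\setminus G|\le C\delta^{1/20}$ such that, for every $y\in G$, some quadratic polynomial $Q_y$ satisfies $|D^2(Q_y-|z|^2)|\le C\delta$ and
\begin{equation}\label{e:good}
|u(z)-Q_y(z)|\le\big(\delta^{11/10}+C\delta|z-y|\big)|z-y|^2\qquad\text{for all }z\in\bar B_{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $h$ be as in Proposition \ref{p:harm}, and put $g=\phi-h$. Since $|h|\le\delta$, we have $|D^2h|+|D^3h|\le C\delta$ in $\bar B_{1/2}$. Take $R=1/2$, $K=\delta^{11/10}$ and $\theta=C_2\delta^{1/20}$, where $C_2=C_2(n)\ge1$ is so large that $|g|\le C_2^2\delta^{6/5}=\theta^2K$.

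By Lemma \ref{l:lin}, $\Delta(-g)=-\Delta\phi\le4n\delta^2$ everywhere. Where $D^2g\ge-KI$ we have $D^2\phi\ge-C\delta I$, and the same lemma gives $\Delta g=\Delta\phi\le C\delta^2$. For small $\delta_*$, both bounds are less than $\theta K=C_2\delta^{23/20}$, and $\theta<1/4$. So Lemma \ref{l:contact} applies to $g$ and to $-g$, and the set
\[
G=G_K(g)\cap G_K(-g)
\]
satisfies $|B_{1/2}\setminus G|\le C\delta^{1/20}$. For $y\in G$ and $z\in\bar B_{1/2}$,
\[
|g(z)-g(y)-\nabla g(y)\cdot(z-y)|\le\tfrac K2|z-y|^2 .
\]
Now $u=|z|^2+h+g$. We take for $Q_y$ the sum of $|z|^2$, the second order Taylor polynomial of $h$ at $y$, and the first order Taylor polynomial of $g$ at $y$.
\end{proof}

\section{The $W^{2,p}$ estimate}

\subsection{Decay of the measure of the bad set}

\begin{prop}\label{p:decay}
Under assumption \eqref{e:standing},
\[
m_\delta(25t)\le\delta^{1/21}m_{\delta/2}(t)\qquad\text{for all }t\ge1 .
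\]
\end{prop}

\begin{proof}
Let $u\in\cK_\delta$ and $E=\{z\in B_{1/4}:|D^2u(z)|>25t\}$. Take $G$ and $Q_y$ from Proposition \ref{p:good}. For small $\delta_*$, the set $G$ is nonempty and
\[
\tfrac12I\le(Q_y)_{i\bar j}\le2I,\qquad|D^2Q_y|\le3 .
\]
If $y\in G\cap B_{1/4}$, then \eqref{e:good} gives $|D^2(u-Q_y)(y)|\le2\delta^{11/10}\le2$. Hence $E\cap G=\emptyset$.

Let $x\in E$ and $\rho=\rho(x)=\operatorname{dist}(x,G)>0$. The ball of radius $\min\{\rho,1/4\}$ about $x$ lies in $B_{1/2}\setminus G$, which has measure at most $C\delta^{1/20}$. For small $\delta_*$ it follows that
\[
\rho\le C\delta^{1/(40n)}<\tfrac14,\qquad B_\rho(x)\subset B_{1/2}\setminus G .
\]
Choose $y\in G$ with $|y-x|=\rho$. In $\bar B_\rho(x)$ we have $|z-y|\le2\rho$, so \eqref{e:good} gives
\[
|u-Q_y|\le\sigma\rho^2,\qquad\sigma=4\delta^{11/10}+C\delta^{1+1/(40n)} .
\]
Since $\eps\le\delta^2$, we have $16\sigma+\eps\le\delta/2$ for small $\delta_*$. So Lemma \ref{l:scale} applies with $\Lambda=2$ and with $\delta/2$ in place of $\delta$. On $E$ we have $|D^2(u-Q_y)|>25t-3\ge4(t+4)$. Therefore
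\begin{equation}\label{e:local}
|E\cap B_{\rho(x)/16}(x)|\le\rho(x)^{2n}\,m_{\delta/2}(t).
\end{equation}

By Vitali's covering lemma \cite{EG}, there are countably many $x_i\in E$ such that the balls $B_{\rho(x_i)/80}(x_i)$ are disjoint and the balls $B_{\rho(x_i)/16}(x_i)$ cover $E$. The disjoint balls lie in $B_{1/2}\setminus G$, so $\sum_i\rho(x_i)^{2n}\le C\delta^{1/20}$. Summing \eqref{e:local}, we obtain
\[
|E|\le C\delta^{1/20}m_{\delta/2}(t)\le\delta^{1/21}m_{\delta/2}(t),
\]
after decreasing $\delta_*$ one last time. Now take the supremum over $u\in\cK_\delta$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{t:model}]
Let $d_j=\max\{2^{-j}\delta_*,\sqrt\eps\}$ for $j\ge0$. Then $d_0=\delta_*$, each $d_j$ satisfies \eqref{e:standing}, and $d_j/2\le d_{j+1}$. Proposition \ref{p:decay} gives $m_{d_j}(25t)\le d_j^{1/21}m_{d_{j+1}}(t)$ for $t\ge1$. Hence
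\[
m_{\delta_*}(25^k)\le|B_{1/4}|\prod_{j=0}^{k-1}d_j^{1/21}\qquad(k\ge0).
\]
Every factor in the product is at most $1$. Because $\eps^{1/42}\le25^{-(q+1)}$, every factor with $j\ge105(q+1)$ is at most $25^{-(q+1)}$. Thus
\[
m_{\delta_*}(25^k)\le C(n,q)\,25^{-k(q+1)},
\]
and the theorem follows from the monotonicity of $m_{\delta_*}$.
\end{proof}

By Section 3, this completes the proofs of Theorems \ref{t:ball} and \ref{t:main}.

\end{document}
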